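\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tow}{Tow}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Tower Bounds for\\ Popular Progression Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n_p(\alpha,\beta)$ be the dimension from which on every subset of $\F_p^n$ of density at least $\alpha$ has a nonzero common difference whose three-term progression density is at least $\beta$. Fox and Pham found the tower height of $n_p(\alpha,\beta)$ for $p\ge 19$, within an absolute factor and an additive constant depending on $p$. We give a short proof of their theorem. It works for every odd prime, which confirms a conjecture of theirs. The main new ingredient is an explicit set with no popular difference: the polynomials under which the orbit of $0$ stays in a progression-free set for a fixed number of steps.
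\end{abstract}

\section{Introduction}

One can lay out twenty of the $81$ cards of the game Set so that no three form a set \cite{Pel}. That is, $\F_3^4$ has a subset of size $20$ whose only three-term arithmetic progressions ($3$-APs) are the trivial ones, with common difference zero. Its preimage under a projection from $\F_3^n$ has density $20/81$ and contains a $20/81^2$ fraction of all $3$-APs. As $20^2>81$, this is less than the fraction $(20/81)^3$ found in a random set of the same density. Can a set fall short of the random count for every nonzero common difference at once?

Green \cite{Green} showed that in high dimension it cannot. For an odd prime $p$ and $0<\beta<\alpha^3$, there is thus a smallest positive integer $n_p(\alpha,\beta)$ with this property: whenever $n\ge n_p(\alpha,\beta)$ and $A\subset\F_p^n$ has density at least $\alpha$, some $d\ne0$ has $x,x+d,x+2d\in A$ for at least a $\beta$ fraction of all $x$. Green's argument gives a tower-type bound. Fox and Pham \cite{FP1} proved that a tower is needed, and with Zhao \cite{FPZ} did the same in the integers. The main theorem of \cite{FP2}, whose proof builds on \cite{FP1}, gives the height of the tower. In its statement $C_p>0$ is the exponent in the removal lemma of Fox and Lov\'asz \cite{FL}; its value will not matter here. Throughout, $\epsilon=\alpha^3-\beta$.

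\begin{thm}[Fox and Pham \cite{FP2}]\label{FP}
Suppose $p\ge19$ is prime, $0<\alpha\le1/2$ and $\alpha^{3+e^{-133}}<\beta<\alpha^3$. Then $n_p(\alpha,\beta)$ is a tower of $p$'s whose height is
\begin{enumerate}
\item[(i)] $\Theta(\log(\alpha^3/\epsilon))\pm O_p(1)$, when $\epsilon/\alpha^3<(\log(1/\alpha))^{-\log p}$;
\item[(ii)] $\Theta((\log p)\log\log(1/\alpha))\pm O_p(1)$, when $(\log(1/\alpha))^{-\log p}\le\epsilon/\alpha^3<1-2^{-8-8C_p}$;
\item[(iii)] $\Theta\big((\log p)\log\frac{\log(1/\alpha)}{\log(\alpha^3/\beta)}\big)\pm O_p(1)$ with $1/\beta$ on top, when $\epsilon/\alpha^3\ge1-2^{-8-8C_p}$.
\end{enumerate}
\end{thm}

Fox and Pham conjectured that the same holds for smaller primes. We prove one formula which contains all three cases, for every odd prime. For $0<\alpha\le1/2$ and $\alpha^4\le\beta<\alpha^3$, put
\[
a=\log(1/\alpha),\qquad t=\max\{1,\log(\alpha^3/\beta)\},\qquad u=\log(\alpha^3/\epsilon),\qquad v=(\log p)\log(a/t).
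\]
Note that $1\le t\le a$ and $u,v\ge0$, and that $t=1$ if $u\ge1$.

\begin{thm}\label{main}
For every odd prime $p$, $0<\alpha\le1/2$ and $\alpha^4\le\beta<\alpha^3$, the number $n_p(\alpha,\beta)$ is a tower of $p$'s of height $\Theta(u+v)\pm O_p(1)$ with $t$ on top.
\end{thm}

The overall strategy is that of Fox and Pham: an increment of the mean cube density for the upper bound, and repeated random extension of a weighted set for the lower bound. We assume none of their lemmas. Three changes make the proof short.

First, the construction in \cite{FP2} starts from a progression-free set. Scaled to have mean one, this may take values near $N^{0.218}$ on a space of size $N$, which leaves very little room for the next level. That is the reason for the tuned parameters and the appendix of estimates in \cite{FP2}, and for the condition $p\ge19$. We start from a set of polynomials (Lemma \ref{seed}) whose scaled values are at most $N^{1/100}$. Second, with this much room a single crude extension lemma (Lemma \ref{extend}) gives both the lower bound of \cite{FP1} and that of \cite{FP2}. Third, in the upper bound we replace the removal lemma and the level-set analysis by the linear inequality (\ref{cap}), which can simply be averaged over cosets.

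\medskip
\noindent\textbf{Organization.} Sections \ref{upper} and \ref{lower} contain the two halves of Theorem \ref{main}. Section \ref{dense}, which is not needed for Theorems \ref{FP} and \ref{main}, adapts the proofs to $\alpha\ge1/2$. We end with some remarks.

\medskip
\noindent\textbf{Notation.} The prime $p$ is odd, and $\log$ has base $2$. Implied constants are absolute unless they carry a subscript. Put $\Tow(0,x)=x$ and $\Tow(k+1,x)=p^{\Tow(k,x)}$, and let $\hgt(x)$ be the least $k\ge0$ with $\Tow(k,1)\ge x$. For $x,y\ge1$ we have $\hgt(\Tow(k,x))=k+\hgt(x)$ and $\hgt(xy)\le\hgt(x)+\hgt(y)+1$. Also $\hgt(x)=o(x)$ as $x\to\infty$, uniformly in $p$. The height of $n$ as a tower with $x$ on top means $\hgt(n)-\hgt(x)$, where $x=1$ if no top is named.

For a nonnegative function $f$ on a finite vector space over $\F_p$, let
\[
\rho_f(d)=\E_x f(x)f(x+d)f(x+2d),\qquad \rho^*(f)=\max_{d\ne0}\rho_f(d),\qquad \Lambda(f)=\E_d\,\rho_f(d).
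\]
With $\widehat f(\xi)=\E_xf(x)e^{-2\pi i\xi\cdot x/p}$, we have $\Lambda(f)=\sum_\xi\widehat f(\xi)^2\widehat f(-2\xi)$. A set is \emph{progression-free} if all its $3$-APs are trivial.

Our error tolerance will be $\eta=\beta\epsilon/4$. Since $\log(1/\eta)\le9a+u\le9\cdot2^{u+v}t$,
\begin{equation}\label{tops}
\hgt(t)\le\hgt(1/\beta)\le\hgt(1/\eta)\le\hgt(t)+\hgt(u+v)+O(1).
\end{equation}
So it makes no difference to Theorem \ref{main} whether $t$, $1/\beta$ or $1/\eta$ is on top.

\begin{proof}[Deduction of Theorem \ref{FP} for all odd $p$]
In case (i), $u>(\log p)\log a\ge v$. Moreover $t<2$, since $t>1$ forces $u<1$ and hence $a<2$. In case (ii), $t=O_p(1)$, so $v=(\log p)\log a-O_p(1)$, while $u\le(\log p)\log a$. In case (iii), $t=\log(\alpha^3/\beta)$ and $u<1$, and (\ref{tops}) lets us put $1/\beta$ on top. In each case Theorem \ref{main} gives the stated height.
\end{proof}

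We quote two results. The first is the bounded differences inequality \cite{McD}. If $X$ is a function of $N$ independent random variables, and changing any one of them changes $X$ by at most $b/N$, then for $\lambda>0$,
\begin{equation}\label{conc}
\Pr[X\ge\E X+\lambda]\le\exp(-2\lambda^2N/b^2).
\end{equation}
The second is the cap set bound of Ellenberg and Gijswijt \cite[Theorem 4]{EG}, which uses the method of Croot, Lev and Pach \cite{CLP}. It bounds the density of a progression-free subset of $\F_p^k$ by three times the probability that $k$ independent uniform elements of $\{0,\dots,p-1\}$ have average at most $(p-1)/3$. By (\ref{conc}), this density is at most $3e^{-k/18}$.

\section{Upper bound}\label{upper}

By (\ref{tops}), the next theorem gives the upper bound in Theorem \ref{main}.

\begin{thm}\label{upperthm}
If $A\subset\F_p^n$ has density at least $\alpha$ and $\rho^*(1_A)<\beta$, and if $n\ge\Tow(s,1/\eta)$, then $s\le u+O(v)+O_p(1)$.
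\end{thm}

For a subspace $H$, let $f_H(x)$ be the average of $f$ over $x+H$. The first lemma is the usual combination of weak regularity and counting; compare \cite[Section 2]{FP1}.

\begin{lem}\label{reg}
For each $f:\F_p^n\to[0,1]$ there is a subspace $T$ of codimension at most $\eta^{-2}$ such that $\Lambda(f_H)\le\Lambda(f)+\eta$ for all subspaces $H\subset T$.
\end{lem}

\begin{proof}
By Parseval's identity, at most $\eta^{-2}$ frequencies have $|\widehat f(\xi)|\ge\eta$. Let $T$ be their annihilator. As $\widehat{f_H}=\widehat f\cdot1_{H^\perp}$, we get $|\Lambda(f)-\Lambda(f_H)|\le\sum_{\xi\notin H^\perp}|\widehat f(\xi)|^2|\widehat f(-2\xi)|\le\eta$.
\end{proof}

The next lemma says in two ways that a function with few progressions has a large third moment. Inequality (\ref{schur}) is from \cite{FP1}; the use of Schur's inequality was suggested by Zhao. Inequality (\ref{cap}) is a weighted form of the averaging argument of Varnavides \cite{Var}, which Du and Pan \cite{DP} combined with the cap set bound for sets.

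\begin{lem}\label{ineq}
For every $g:\F_p^n\to[0,\infty)$ and every integer $k\ge1$,
\begin{align}
2(\E g)^3&\le\Lambda(g)+\E g^3,\label{schur}\\
(\E g)^3&\le4p^{2k}\Lambda(g)+36e^{-k/9}\,\E g^3.\label{cap}
\end{align}
\end{lem}

\begin{proof}
Schur's inequality is $x^3+y^3+z^3+3xyz\ge x^2(y+z)+y^2(x+z)+z^2(x+y)$ for $x,y,z\ge0$. Apply it to the values of $g$ on a uniformly random $3$-AP. These are pairwise independent, so $3\E g^3+3\Lambda(g)\ge6\,\E g^2\,\E g\ge6(\E g)^3$.

For (\ref{cap}), let $\phi:\F_p^k\to\F_p^n$ be a uniformly random affine map and let $h=g\circ\phi$. Define $\tau\ge0$ by $\tau^3=\sum_x\sum_{d\ne0}h(x)h(x+d)h(x+2d)$. The set where $h>\tau$ is progression-free, so H\"older's inequality gives $\E h\le\tau+(3e^{-k/18})^{2/3}(\E h^3)^{1/3}$. Hence
\[
(\E h)^3\le4\tau^3+36e^{-k/9}\,\E h^3.
\]
The map $\phi$ sends each point to a uniform point and each nontrivial $3$-AP to a uniform $3$-AP. Averaging over $\phi$, with Jensen's inequality on the left, gives (\ref{cap}).
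\end{proof}

\begin{proof}[Proof of Theorem \ref{upperthm}]
Let $f=1_A$ and $H_0=\F_p^n$. Given a subspace $H_i$ of codimension $c_i$, apply Lemma \ref{reg} to $f$ on each coset of $H_i$, identified with $H_i$ by a translation. Let $H_{i+1}$ be the intersection of the $p^{c_i}$ subspaces obtained. Since $1/\eta\ge4$,
\[
c_{i+1}+1/\eta\le c_i+\eta^{-2}p^{c_i}+1/\eta\le3\eta^{-2}p^{c_i}\le p^{c_i+1/\eta}.
\]
So for $i\le s$ we have $c_i+1/\eta\le\Tow(i,1/\eta)\le n$, and in particular $|H_i|\ge1/\eta$. For a coset $C$ of $H_i$, let $g_C$ be the restriction of $f_{H_{i+1}}$ to $C$. Then
\begin{equation}\label{avg}
\E_C\Lambda(g_C)\le\E_{d\in H_i}\rho_f(d)+\eta\le\beta+2\eta.
\end{equation}
Put $y_i=\E f_{H_i}^3/(\beta+2\eta)$. Applying Lemma \ref{ineq} to $g_C$ and averaging over $C$ gives, for $i<s$ and $k\ge1$,
\[
y_{i+1}-1\ge2(y_i-1),\qquad y_i\le4p^{2k}+36e^{-k/9}y_{i+1}.
\]
Take $k=\lfloor\frac13\log_py_i\rfloor$. Once $y_i$ exceeds a suitable constant $Y_p\ge2$, we have $k\ge1$ and $4p^{2k}\le y_i/2$, and the second inequality yields
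\[
y_{i+1}\ge e^{k/9}y_i/72\ge y_i^{1+1/(30\ln p)}.
\]

Since $\beta+2\eta\le\min\{\alpha^3-\epsilon/2,\,2\beta\}$, we have $y_0\ge1+2^{-u-1}$ and $y_0\ge2^{t-1}$. Let $j=\lceil u+1+\log Y_p\rceil$; we may assume $s\ge j$. The doubling of $y_i-1$ shows that the $y_i$ increase and that $y_j>Y_p$. Thus $\log y_j\ge\max\{1,t-1\}\ge t/2$. On the other hand, $y_s\le1/\beta\le2^{4a}$. Therefore $(1+1/(30\ln p))^{s-j}\le8a/t$, which gives $s-j\le O(v)+O_p(1)$.
\end{proof}

\section{Lower bound}\label{lower}

We construct weighted sets of mean one, separately for the terms $u$ and $v$.

\begin{thm}\label{weighted}
\mbox{}
\begin{enumerate}
\item[(a)] If $u$ is large enough in terms of $p$, there is $f:\F_p^n\to[0,2]$ of mean one with $\rho^*(f)\le1-3\cdot2^{-u}$ and $\hgt(n)\ge u/132-O_p(1)$.
\item[(b)] If $v$ is large enough in terms of $p$, there is $f:\F_p^n\to[0,1/\alpha]$ of mean one with $\rho^*(f)\le2^{-t-1}$ and $\hgt(n)\ge\hgt(t)+v/15-O_p(1)$.
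\end{enumerate}
\end{thm}

\subsection{From functions to sets}

We pass to sets by the standard sampling argument, as in \cite{FP1,CDH}.

\begin{lem}\label{round}
If $n$ is large enough and $f:\F_p^n\to[0,1]$, then some $A\subset\F_p^n$ of density at least $\E f$ has $\rho^*(1_A)\le\rho^*(f)+1/n$.
\end{lem}

\begin{proof}
Let $N=p^n$, and select each $x$ independently with probability $f(x)$. A point lies in three $3$-APs of each nonzero difference. By (\ref{conc}), except with probability at most $N\exp(-2N^{1/3}/9)<1$, the selected set has density at least $\E f-N^{-1/3}$ and has $\rho^*\le\rho^*(f)+N^{-1/3}$. Add at most $2N^{2/3}$ points to reach density $\E f$. The total error in $\rho^*$ is at most $7N^{-1/3}\le1/n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
A single point is progression-free, so $n_p(\alpha,\beta)>\log_p(1/\alpha)\ge t/\log p$. This suffices when $u+v=O_p(1)$, so let $u+v$ be large in terms of $p$. Take $f$ from Theorem \ref{weighted}(a) if $u\ge v$, in which case $t=1$, and from (b) otherwise. Then
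\[
\hgt(n)\ge\hgt(t)+(u+v)/264-O_p(1),
\]
so $n$ is large, and $n>1/\eta$ by (\ref{tops}). The function $\alpha f$ has values in $[0,1]$ and mean $\alpha$. Also $\rho^*(\alpha f)\le\max\{\beta-2\epsilon,\,\beta/2\}\le\beta-\eta$. Lemma \ref{round} now shows that $n_p(\alpha,\beta)>n$.
\end{proof}

\noindent\textbf{Construction idea.} We begin with a function that has no popular difference on a small space. Then we repeatedly replace each point by a much larger fibre, which carries a randomly oriented function of the same mean. Differences that move between fibres keep their counts exactly. A difference within the fibres sees roughly the average progression density of the inserted functions, so these must have few progressions. Each step adds a level to the tower and increases the third moment, which the next step has to offset.

\subsection{Sets with few progressions}

Let $\theta=\min\{0.32,\,1/\log p\}$. The next lemma is well known. For $p\ge5$ it is Behrend's construction \cite{Beh}, in the form attributed to Alon in \cite{FP2}.

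\begin{lem}\label{free}
If $r$ is large enough in terms of $p$, then $\F_p^r$ has a progression-free subset of density at least $p^{-\theta r}$.
\end{lem}

\begin{proof}
Let $p\ge5$. A $3$-AP modulo $p$ in $\{0,\dots,\frac{p-1}2\}^r$ is also a $3$-AP in $\mathbb Z^r$. So each sphere about the origin meets this box in a progression-free set, and one of these sets has at least $(\frac{p+1}2)^r/(rp^2)$ points. This is enough, since $\frac{p+1}2>p^{1-\theta}=\max\{p^{0.68},p/2\}$. Indeed, $5^{0.68}<3$, $7^{0.68}<4$, and $p^{0.68}<p/2$ for $p\ge11$.

For $p=3$, take the product of $\lfloor r/4\rfloor$ copies of a progression-free set of $20$ points in $\F_3^4$, and note that $20^{1/4}>3^{0.68}$. One such set is $(\{\pm1\}^3\times\{0\})\cup(\{\pm e_1,\pm e_2,\pm e_3\}\times\{\pm1\})$.
\end{proof}

We now give the starting function for Theorem \ref{weighted}(b). A polynomial is tested at a hundred points, each determined by the outcome of the previous test. A progression can pass only if its difference vanishes at all these points.

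\begin{lem}\label{seed}
Let $M=3300$. For every large enough power $q$ of $p$, there is $f:\F_q^M\to[0,q^{33}]$ of mean one with $\rho^*(f)\le1/q$.
\end{lem}

\begin{proof}
By Lemma \ref{free} and a translation, there is a progression-free $B\subset\F_q\setminus\{0\}$ with $|B|\ge q^{0.68}$. View $\F_q^M$ as the polynomials of degree less than $M$. The \emph{orbit} of a polynomial $P$ is the sequence $z_1,\dots,z_{100}$ given by $z_0=0$ and $z_{j+1}=P(z_j)$. Let
\[
T=\{P:\text{ the orbit of $P$ consists of $100$ distinct elements of $B$}\}.
\]
Prescribing such an orbit prescribes the values of $P$ at the distinct points $z_0,\dots,z_{99}$. By interpolation, each such orbit belongs to exactly a $q^{-100}$ fraction of the polynomials. So for large $q$ the density of $T$ is
\[
\mu=|B|(|B|-1)\cdots(|B|-99)\,q^{-100}\ge q^{-32}/2.
\]

Fix $D\ne0$ and suppose that $P,P+D,P+2D\in T$. If these polynomials share the term $z_j$ for some $j\le99$, then their next terms form a $3$-AP in $B$ with difference $D(z_j)$. Hence $D(z_j)=0$, and they share $z_{j+1}$ too. By induction, $z_1,\dots,z_{99}$ are all roots of $D$. This leaves at most $M^{99}q$ possible orbits for $P$, so $\rho_{1_T}(D)\le M^{99}q^{-99}$. Thus $f=1_T/\mu$ satisfies $f\le q^{33}$ and $\rho^*(f)\le8M^{99}q^{-3}\le1/q$.
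\end{proof}

\subsection{Adding a level}

The following lemma isolates the random step common to the constructions of \cite{FP1} and \cite{FP2}.

\begin{lem}\label{extend}
Let $V=\F_p^n$, where $N=p^n$ exceeds a suitable absolute constant, and let $W=\F_p^m$ with $m=\lceil\sqrt N\rceil$. For each $x\in V$ let $h_x:V\to[0,K]$ have mean $f(x)$. Then there is a function $f'$ on $V\times W$ such that each $f'(x,\cdot)$ has the same distribution of values as $h_x$, and
\[
\rho^*(f')\le\max\big\{\rho^*(f),\ \E_x\Lambda(h_x)+K^3N^{-1/5}\big\}.
\]
\end{lem}

\begin{proof}
Choose independent uniformly random linear maps $L_x:W\to V$ for $x\in V$. We want two properties:
\begin{enumerate}
\item[(A)] $(L_x,L_{x'},L_{x''}):W\to V^3$ is onto whenever $x,x',x''$ are distinct;
\item[(B)] $\E_x\,\rho_{h_x}(L_xd')\le\E_x\Lambda(h_x)+K^3N^{-1/5}$ for every nonzero $d'\in W$.
\end{enumerate}
A triple violates (A) only if a nonzero linear form on $V^3$ vanishes on the image, which has probability at most $N^3p^{-m}$. For $d'\ne0$ the vectors $L_xd'$ are independent and uniform, so by (\ref{conc}) a given $d'$ violates (B) with probability at most $\exp(-2N^{3/5})$. For large $N$ we have $N^63^{-m}+N^m\exp(-2N^{3/5})<1$, so we can fix maps with both properties.

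Put $f'(x,y)=h_x(L_xy)$. Each $L_x$ is onto, which gives the claim about distributions. It also shows that $\rho_{f'}(0,d')$ is the left side of (B). If $d\ne0$, then (A) says that for fixed $x$ and uniform $y$, the three vectors $L_{x+jd}(y+jd')$ with $j=0,1,2$ are independent and uniform. Hence $\rho_{f'}(d,d')=\rho_f(d)$.
\end{proof}

As $N$ is large, the new dimension $n'\ge p^{n/2}$ satisfies $n'\ge5n$ and $n'/4\ge p^{n/4}$. So $s$ applications, starting in dimension $n_0$, end in dimension
\begin{equation}\label{growth}
n_s\ge\Tow(s,n_0/4).
\end{equation}

\subsection{Proof of Theorem \ref{weighted}}

\begin{proof}[Proof of part (a)]
As in \cite{FP1}, we start with a function that is constant away from one point, and perturb a geometrically growing share of the fibres. Let $N=p^{n_0}$ be the largest power of $p$ with $N^2\le2^u$. On $\F_p^{n_0}$, let $f_0$ vanish at $0$ and equal $c=N/(N-1)$ elsewhere. Then $f_0$ has mean one, and
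\[
\rho^*(f_0)=c^3(1-3/N)=1-\frac{3N-1}{(N-1)^3}\le1-3\cdot2^{-u}.
\]
The perturbation, in any dimension, is the following function of the first coordinate:
\[
g(z)=1-\tfrac13\cos(2\pi z_1/p)-\tfrac13\cos(4\pi z_1/p).
\]
It has mean one and values in $[0,5/3]$, so $\E g^3\le4$ and $cg\le2$. Its Fourier coefficients at nonzero frequencies are real and nonpositive, and those at $\pm e_1,\pm2e_1$ are at most $-1/6$. Hence $\Lambda(g)\le1-1/108$.

Let $R=2^{11}$, $\sigma=\lceil N^{4/5}\rceil/N$ and $s=\lfloor\frac16\log_RN\rfloor$. Choose disjoint sets $S_1,\dots,S_s$ of nonzero points of $\F_p^{n_0}$, with $S_i$ of density $R^i\sigma$. There is room, as their total density is at most $4N^{1/6-1/5}$. Say that a point lies \emph{over} $S_i$ if its first $n_0$ coordinates form an element of $S_i$. Obtain $f_i$ from $f_{i-1}$ by Lemma \ref{extend} with $K=2$. Take $h_x=cg$ for $x$ over $S_i$, where $f_{i-1}$ still equals $c$, and let $h_x$ be the constant $f_{i-1}(x)$ for all other $x$.

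Over each $S_j$ with $j<i$, the function $f_{i-1}$ is distributed as $cg$, and elsewhere it is at most $c$. So the second term of the maximum in Lemma \ref{extend} is at most
\[
c^3\Big(1+3\sigma\sum_{j=1}^{i-1}R^j-\frac{R^i\sigma}{108}\Big)+8\sigma\le c^3(1-3\sigma)\le\rho^*(f_0).
\]
Here we used $11+3\sum_{j=1}^{i-1}R^j\le11R^i/(R-1)\le R^i/108$. By induction $\rho^*(f_s)\le\rho^*(f_0)$. By (\ref{growth}), $\hgt(n_s)\ge s\ge u/132-O_p(1)$.
\end{proof}

\begin{proof}[Proof of part (b)]
As in \cite{FP2}, we insert progression-free sets into all fibres. Let $q=p^{\lceil t\rceil+k_p}$, where $k_p$ is a large integer depending only on $p$. Thus $1/q\le2^{-t-1}$. Put $K_0=q^{33}$ and $K_{i+1}=K_i^{1+10\theta}$. We construct functions $f_i$ of mean one with
\[
f_i:\F_p^{n_i}\to[0,K_i],\qquad\rho^*(f_i)\le1/q,\qquad p^{n_i}\ge K_i^{100}.
\]
Lemma \ref{seed} supplies $f_0$, with $n_0\ge4t$.

Given $f_i$, choose $r$ with $K_i^9\le p^r\le K_i^{10}$, so that $r\le n_i$. By Lemma \ref{free} there is a progression-free $B\subset\F_p^r$ of density $\mu\ge p^{-\theta r}$. Let $g$ be $1/\mu$ times the indicator function of $B\times\F_p^{n_i-r}$. Then
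\[
\E g=1,\qquad g\le K_i^{10\theta},\qquad\Lambda(g)=\mu^{-2}p^{-r}\le p^{-r/3}\le K_i^{-3}.
\]
Obtain $f_{i+1}$ from Lemma \ref{extend} with $h_x=f_i(x)g$, which is at most $K_{i+1}\le K_i^5$. As $\E f_i^3\le K_i^2$, the second term of the maximum is at most $K_i^2K_i^{-3}+K_i^{15}K_i^{-20}\le1/q$. Also $p^{n_{i+1}}\ge p^{5n_i}\ge K_{i+1}^{100}$, which completes the induction.

Since $\log K_0=O_p(t)$ and $v$ is large, $K_0\le2^a=1/\alpha$. Let $s$ be the last index with $K_s\le1/\alpha$. Then $(1+10\theta)^{s+1}>a/\log K_0$, so
\[
s+1\ge\frac{\log p}{10}\,\ln\frac{a}{\log K_0}\ge\frac v{15}-O_p(1).
\]
By (\ref{growth}), $n_s\ge\Tow(s,t)$, so $f_s$ is the required function.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Very dense sets}\label{dense}

Fox and Pham \cite{FP2} treat $\alpha\ge1/2$ in a separate theorem. Small changes to our proofs recover its tower height as well.

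\begin{thm}
Let $1/2\le\alpha<1$, $\gamma=1-\alpha$, $0<\epsilon<\min\{\gamma^2,\alpha^3\}$ and $w=\log\epsilon/\log\gamma$. Then $\hgt(n_p(\alpha,\beta))-\hgt(1/\gamma)$ is at most $O(w)$, and it is $\Theta(w)$ once $w$ is large in terms of $p$.
\end{thm}

\begin{proof}
Here we take $\eta=\epsilon/4$, so that $\hgt(1/\eta)\le\hgt(1/\gamma)+\hgt(w)+O(1)$.

For the upper bound, let $g$ have values in $[0,1]$ and mean $m$. For $\xi\ne0$ we have $|\widehat g(\xi)|\le1-m$, so $\Lambda(g)\ge m^3-(1-m)\Var g$. If $1-m>4\gamma$, then $1-m<\frac43(\alpha-m)$, and so $(1-m)\Var g\le m(1-m)^2\le(m+\alpha)(m-\alpha)^2$. Since $m^3=\alpha^3+3\alpha^2(m-\alpha)+(m+2\alpha)(m-\alpha)^2$, in all cases
\[
\Lambda(g)\ge\alpha^3+3\alpha^2(m-\alpha)+\tfrac12(m-\alpha)^2-4\gamma\Var g.
\]
Use this in place of Lemma \ref{ineq} in the proof of Theorem \ref{upperthm}, and put $E_i=\E(f_{H_i}-\alpha)^2\le1$. By (\ref{avg}), $8\gamma(E_{i+1}-E_i)\ge E_i+\epsilon$. So $E_i+\epsilon$ grows by a factor of at least $1+1/(8\gamma)$ at each step, and $s=O(w)$.

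For the lower bound, repeat the proof of Theorem \ref{weighted}(a) with $R=\lceil2^{11}\gamma^{-3}\rceil$ and with $g$ replaced by $1+\gamma(g-1)$. The new function has $\Lambda\le1-\gamma^3/108$, and $11/(R-1)\le\gamma^3/108$, so the induction is unchanged. For large $w$ we have $N\ge\gamma^{-w/3}$. Hence $s=\Omega(w)$, $n_s\ge\Tow(s-1,1/\gamma)>1/\eta$, and $f_s\le c(1+2\gamma/3)\le1+\gamma\le1/\alpha$. Now apply Lemma \ref{round} to $\alpha f_s$.
\end{proof}

\section{Concluding remarks}

\noindent\textbf{Smaller $\beta$.} The condition $\beta\ge\alpha^4$ in Theorem \ref{main} loses nothing. For $\alpha\le1/2$ and $0<\beta<\alpha^4$ we have $\log_p(1/\alpha)<n_p(\alpha,\beta)\le n_p(\alpha,\alpha^4)$, and so $\hgt(n_p(\alpha,\beta))=\hgt(1/\alpha)\pm O_p(1)$.

\medskip
\noindent\textbf{The leading constant.} For fixed $p$ and $\alpha\le1/2$, our bounds on the height are $1/132-o(1)$ and $1+o(1)$ times $\log(1/\epsilon)$ as $\epsilon\to0$. We have not optimized them. Does the ratio of the height to $\log(1/\epsilon)$ converge?

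\end{document}
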